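# Analytical investigation of the rough energy landscape of a network glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steepest descent from a thermal configuration to its inherent structure is analyzed rigorously for a model of a silica-like glass, an elastic network containing anharmonic defects. At every temperature $T>0$, an isolated defect is eliminated later than time $t$ with probability $t^{-a+o(1)}$, where $a=d/4+\theta$ and $\theta$ is the persistence exponent of the diffusion equation. This gives $a=11/16$ in dimension $d=2$ and $a\simeq0.99$ in $d=3$. Since $a<d/2$, the roughness of the valleys outlasts their harmonic relaxation. For a small concentration $c$ of elastically interacting defects, the lower bound is proved up to times of nearly $c^{-8/d}$. This suffices to show that the model has no temperature below which its valleys are harmonic.

PACS numbers: 61.43.Fs, 64.70.Pf, 05.40.-a

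A viscous liquid is commonly pictured as a minimum of the potential energy $\Phi$, the inherent structure, dressed with vibrations [1,2]. The picture can be tested by following the steepest descent from a thermal configuration. For a sample of 648 atoms of silica, Jund and Jullien [3] found smooth harmonic valleys below a temperature $T_c\simeq3500$ K, which they regarded as intrinsic, and rough valleys above it. They traced the peaks of the force along the path to the elimination of single structural defects.

A sharp threshold exists in mean-field models [4], but simulations of large systems show a crossover between two algebraic decays [5,6]. Nishikawa *et al.* [6] attributed it to localized defects and conjectured that the harmonic regime is only a transient at any $T>0$. They also argued that a gas of isolated defects could not produce the observed power law. Qu *et al.* [7] recently related the high-temperature decay to a stiffening cage and the peaks to inflection points, leaving low temperatures to the phonons. A mean-field elastoplastic theory gives a stretched exponential for the physical elastic propagator [8], and such models do not yet account for an algebraic rate of events [9]. To our knowledge, no law for the roughness has been derived in finite dimension.

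In this letter we derive such a law for dilute defects. Late eliminations are triggered by the long-wavelength thermal strain, which relaxes diffusively during the descent. This mechanism needs no interaction between defects, and it fixes an exponent that depends only on $d$. We then include the elastic interactions and prove that the harmonic law fails at arbitrarily low temperatures. The results concern the model defined below and are not derived from an atomic potential for silica.

Our system is an infinite harmonic network in $d=2$ or $3$, with finite-range forces, displacements $u$ and Hessian $H$. It consists of identical cells $j\in\mathbb Z^d$, each of which may be an arbitrarily large amorphous sample. It is mechanically stable: its Bloch matrix obeys $H(k)\ge k^2/C$. Let $b_j\cdot u$ be a component of the strain of cell $j$, defined by differences between the displacements of neighbouring cells. Then $\sum_jb_j=0$ and $\sum_j(b_j\cdot u)^2\le C\,u\cdot Hu$.

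Each cell independently contains a defect ($\omega_j=1$, otherwise $\omega_j=0$) with probability $c$. As in the soft-potential model [10], a defect is an anharmonic coordinate $q_j\in(-1,1]$ coupled linearly to the strain. With $p_j=q_j-q_j^0$ its displacement from its initial value,

$$\Phi=\tfrac12u\cdot Hu+\sum_j\omega_j\Big[U(q_j)-h_jq_j-p_j\,b_j\cdot u+\tfrac12K_0p_j^2\Big],\tag{1}$$

where $K_0=b_0\cdot H^{-1}b_0$. Thus $U(q)-hq$ is the energy of one defect after the network has relaxed around it.

The force $\varphi=-U'$ is any smooth strictly convex function with $\varphi(0)=\varphi'(0)=0$ that diverges at $q=-1$, for instance $q^2/(1+q)$. For $h<0$ there is a metastable position $z(h)<0$, given by $h+\varphi(z)=0$, which becomes an inflection point at $z(0)=0$. The defect is eliminated at the time $\tau$ when $q$ reaches 1. It then stays locked there, which represents the formation of a stiff bond.

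Initially the vibrations are in equilibrium: $u(0)=\sqrt T\,H^{-1/2}w$, with $w$ a Gaussian white noise and $k_B=1$. The pairs $(h_j,q_j^0)$ are independent of $w$ and of each other. They have a fixed bounded density $f$, with $\int_{-1}^0f(h,q)\,dq$ bounded away from zero near $h=0$. No singular distribution of barriers is assumed, and for one defect these conditions include Boltzmann equilibrium at any fixed $T$. The infinite system is understood as the limit of defects confined to a growing box.

The descent is the flow $\dot u=-\partial\Phi/\partial u$, $\dot q_j=-\partial\Phi/\partial q_j$. We tag a defect at $j=0$ and drop its index when possible. Two quantities describe the valley. The first is

$$n(t)=\mathbb P(t<\tau<\infty),$$

the number of eliminations per defect still to come at time $t$. The second is $\Delta\Phi(t)$, the mean energy per cell still to be released, which is the integral from $t$ to $\infty$ of the mean squared velocity per cell. Without defects, each mode of eigenvalue $\lambda$ retains the energy $\frac T2e^{-2\lambda t}$, so that $\Delta\Phi_{\rm harm}(t)\le CT\,t^{-d/2}$.

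The network can be integrated out in the usual way [11]. Define

$$G_j(s)=b_0\cdot e^{-Hs}b_j,\qquad G=G_0\ge0,\qquad K(s)=\int_s^\infty G .$$

Set $q(s)=q^0$ for $s<0$. Until it is eliminated, each defect obeys

$$\dot q(s)=y(s)+\varphi(q(s))-\int_0^\infty G(\sigma)\,[q(s)-q(s-\sigma)]\,d\sigma .\tag{2}$$

Its drive is $y_j=h_j+\xi_j+\zeta_j$, with

$$\xi_j(s)=b_j\cdot e^{-Hs}u(0),\qquad \zeta_j(s)=\sum_{j'\ne j}\omega_{j'}\int_0^sG_{j'-j}(s-s')\,p_{j'}(s')\,ds'.\tag{3}$$

The thermal strain $\xi$ is Gaussian with covariance $TK(s+s')$, and $\zeta$ is the strain produced by the other defects.

Below, $t$ is large, $\hat s=1+s$, $C$ denotes constants, and $\preceq$ denotes an inequality up to a constant times a power of $\ln t$. All estimates are uniform for $(\ln t)^{-2}\le T\le T_1$, with $T_1$ arbitrary but fixed. We need two properties of the network:

$$|G_j(s)|\le C\,\hat s^{-d/2-1}e^{-|j|/(C\sqrt{\hat s})},\qquad K(s)\sim A\,s^{-d/2}\quad(s\to\infty).\tag{4}$$

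To obtain them, write $G_j$ as a Fourier integral, in which each factor $b(k)$ is $O(k)$. Near $k=0$, an analytic change of basis, unitary for real $k$, separates the acoustic block of $H(k)$ from the gapped modes. This block vanishes to second order, so the shift $k\to k+i\kappa$ changes it by $O(|k||\kappa|+\kappa^2)$. For $\kappa$ along $j$ and $|\kappa|=1/(C\sqrt{\hat s})$, the integrand is then bounded by $Ce^{-|\kappa||j|}(k^2+\kappa^2)e^{-k^2s/C}$, which gives the first property. The second follows by rescaling $k$ by $\sqrt s$, and $A>0$ because a strain couples to sound waves. In particular,

$$M(\ell)\equiv1+\int_0^\ell K\le C\ln(2+\ell).$$

Our first result concerns a single defect ($c=0$). At every $T>0$,

$$\boxed{\,n(t)=t^{-a+o(1)},\qquad a=\frac d4+\theta\,}\tag{5}$$

and the probability that the defect survives in the inherent structure is

$$\mathbb P(\tau=\infty\mid h)=|h|^{4\theta/d+o(1)}\qquad(h\to0^-).\tag{6}$$

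Here $\theta$ is the persistence exponent of the diffusion equation [12]. It is defined by

$$\mathbb P(Z<0\text{ on }[0,L])=e^{-\theta L+o(L)},$$

where $Z$ is the stationary centered Gaussian process with correlation $\cosh^{-d/2}[(\sigma-\sigma')/2]$. For $d=2$ it equals $3/16$ [13]. Moreover $\theta/d$ is nonincreasing and $\theta/\sqrt d$ is nondecreasing in $d$ (Lemma 1.1 of [14]). Hence $0.229<\theta\le9/32$ for $d=3$, where the published numerical value is $0.238$ [12]. In both dimensions

$$0<\theta\le 3d/32 .\tag{7}$$

The idea behind Eq. (5) is simple. The strain remaining at time $t$ is of order $t^{-d/4}$, so it can only trigger defects with $|h|\lesssim t^{-d/4}$. Such a defect would have been triggered earlier, when the strain was larger, unless the strain had always kept the stabilizing sign. This costs the further factor $t^{-\theta}$. A proof must also control the memory term in Eq. (2) and the defects that linger near the top of their barrier.

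We begin with four deterministic properties of Eq. (2). They use the following positivity rule. Let

$$\mathcal LD=\dot D-\alpha(s)D-\int_0^sG(s-s')D(s')\,ds',$$

with $\alpha$ continuous. If $D(0)\ge0$ and $\mathcal LD\ge0$, then $D\ge0$. Indeed, once $\alpha$ is removed by an integrating factor, every term of the iterative solution is nonnegative.

*(i) Ordering.* At fixed $q^0$, a larger drive gives a larger $q$ at all times. This no-passing property [15] is the positivity rule applied to the difference of two solutions, and locking preserves it. For $y=h+\xi$, the solution $q(s;h)$ is therefore monotonic in $h$, with range at most 2, so that

$$\int dh\,[q(s;h+R)-q(s;h-R)]\le4R .\tag{8}$$

*(ii) Trapping.* Let $z<1$. If $q<z$ on $[s_1-\ell,s_1]$ and $y+\varphi(z)+2K(\ell)<0$ on $[s_1,s_2]$, then $q<z$ on $[s_1,s_2]$. Otherwise Eq. (2) would give $\dot q<0$ at the first time when $q=z$. In particular, with $z=0$ and $\ell=\infty$, a defect with $q^0<0$ survives as long as $y$ has remained negative.

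*(iii) Escape.* Let $z\le1$. Suppose that $y(s)+\varphi(x)\ge\varepsilon$ for all $x\le z$ and $s\in[s_1,s_2]$, and that $\varepsilon\ell>2M(\ell)$. Then $q\ge z$ on $[s_1+\ell,s_2]$.

To see this, compare $q$ with the ramp that equals $z-2$ before $s_1$, rises linearly to $z$ at $s_1+\ell$, and then stays constant. At a first contact before locking, the integral in Eq. (2) would be at most $\int 2G(\sigma)\min(1,\sigma/\ell)\,d\sigma=2[M(\ell)-1]/\ell$. This gives $\dot q>2/\ell$, which is impossible at a contact from above.

*(iv) Settling.* Fix $0<\eta\le1/8$ and put $\varepsilon=t^{-d/4+\eta}$. Let $y=h+\xi$, where $|\xi(s)|\le(t+s)^{\eta/8}\hat s^{-d/4}$ for all $s$. Exclude the values $|h|<\varepsilon$ and one further interval of $h$ of length $t^{-2}$. For every other $h$, either $\tau\le t$, or $\tau=\infty$ and

$$z(h-\varepsilon)\le q(s)\le z(h+\varepsilon)+1/t\qquad\text{for all }s\ge t.\tag{9}$$

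For the proof, put $s_1=t^{1-\eta}$. For $s\ge s_1$, the quantities $|\xi(s)|$, $K(s)$ and $M(s)/s$ are all $o(\varepsilon)$. If $h\ge\varepsilon$, property (iii) with $z=1$ and $\ell=t/2$ gives $\tau\le t$. Since $\tau$ decreases with $h$, the values with $\tau(h+t^{-2})\le t<\tau(h)$ form an interval of length at most $t^{-2}$, which we exclude. There remains the case $h\le-\varepsilon$ with $\tau(h+t^{-2})>t$.

Take $\alpha=\varphi'(q(s;h))-K_0$ in $\mathcal L$, and define

$$z=z(h+\varepsilon),\qquad v=q(\cdot\,;h)-z,\qquad D=q(\cdot\,;h+t^{-2})-q(\cdot\,;h).$$

The convexity of $\varphi$ gives, on $[0,t]$,

$$\mathcal LD\ge t^{-2},\qquad \mathcal Lv=h+\xi+\varphi(q)-\varphi'(q)v+K(s)(q^0-z)\le-\varepsilon+\xi+2K .$$

Let $m=5/\eta$. Using $|v|\le2$, $s^m-s'^m\le ms^{m-1}(s-s')$ and $\int_0^s\sigma G(\sigma)\,d\sigma\le M(s)-1$, we find

$$\mathcal L(s^mv)\le s^m\Big[-\varepsilon+\xi(s)+2K(s)+2m\,\frac{M(s)}s\Big].$$

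The right side is negative on $[s_1,t]$ and at most $t\,s_1^m$ on $[0,s_1]$. The positivity rule, applied to $t^3s_1^mD-s^mv$, gives $v\le2t^3(s_1/s)^m<1/t$ on $[t/2,t]$.

Since $h+\varphi(z+1/t)\le-\varepsilon+C/t$, property (ii) with $\ell=t/2$ extends this bound to all later times. The lower bound in Eq. (9) is property (iii) at the level $z(h-\varepsilon)$, started at time $t/2$. This proves (iv).

We next need two facts about the thermal strain, for which we use standard Gaussian inequalities [16]. Let $\mathcal E_t$ be the event

$$|\xi_j(s)|+\hat s\,|\dot\xi_j(s)|\le\hat s^{-d/4}\ln^2(t+s)\qquad\text{for all }s\ge0,\ |j|\le t.\tag{10}$$

Because $K$ is a positive mixture of exponentials with bounded rates, the $i$-th derivative of $\xi_j$ has variance at most $C\hat s^{-d/2-2i}$. Borell's inequality on dyadic time intervals then shows that $\mathcal E_t$ fails with a probability smaller than any power of $1/t$. On $\mathcal E_t$ the hypothesis of (iv) holds.

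Now write $\xi=\Xi\,Y$, with $\Xi(s)=\sqrt{TK(2s)}$, so that $Y$ has unit variance. For any level $\rho=\rho(t)\to0$, of either sign, and any fixed $0<\eta<1$,

$$\mathbb P(Y\le\rho\text{ on }[0,t])=t^{-\theta+o(1)},\qquad \mathbb P(Y\le\rho\text{ on }[t^\eta,t])=t^{-(1-\eta)\theta+o(1)}.\tag{11}$$

At level zero we use the following case of Theorem 1.6 and Lemma 1.1 of Dembo and Mukherjee [14]. Let $Z_\nu$ be centered Gaussian processes of unit variance, with nonnegative correlations that decay exponentially, uniformly in $\nu$. Suppose that $Z_\nu(\sigma_\nu+\cdot)$ converges in law to $Z$ on compact intervals, for every sequence $\sigma_\nu\ge0$. Then $L^{-1}\ln\mathbb P(Z_\nu<0\text{ on }[0,L])\to-\theta$ as $\nu,L\to\infty$.

These hypotheses hold for $Z_\nu(\sigma)=Y(e^{\nu+\sigma})$. By Eq. (4), its correlation converges uniformly to that of $Z$ and is at most $Ce^{-d|\sigma-\sigma'|/4}$. Its derivative has bounded variance, which gives tightness. By Slepian's inequality, adding a fixed initial interval $[0,e^\nu]$ costs only a constant factor.

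To change the level we use a Cameron–Martin shift, as in [17]. The variable $\sum_{1\le2^i\le t}Y(2^i)$ has variance at most $C\ln t$, and its covariance with $Y(s)$ is at least $1/C$ on $[0,t]$. Hence $Y$ can be moved up or down by at least $2|\rho|$ with a shift of squared norm $\chi\le C\rho^2\ln t=o(\ln t)$. By Hölder's inequality, such a shift turns a probability $P$ into at most $P^{1/r}e^{\chi/[2(r-1)]}$, for any $r>1$. Letting $r\to1$ after $t\to\infty$ proves Eq. (11).

From now on $\rho=t^{-\eta/20}$. Combining Eq. (10) with (iii) gives a last property.

*(v) Triggering.* On $\mathcal E_t$, suppose that $Y(s)>\rho$ at some $s\in[t^\eta,t/2]$, and that $y-\xi\ge-\rho\,\Xi(s)/4$ throughout $[s,2s]$. Then $\tau\le2s$.

Indeed, by Eq. (10), $\xi$ stays above $\rho\,\Xi(s)/2$ for a time $\ell=\rho^2s$, during which $y\ge\rho\,\Xi(s)/4$. Since $\rho^3s\,\Xi(s)\ge t^{\eta/10}/(C\ln t)\gg M(\ell)$, property (iii) applies with $z=1$.

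We can now prove the upper bound in Eq. (5). On $\mathcal E_t$, property (iv) shows that $t<\tau<\infty$ requires $|h|<\varepsilon$, apart from a probability $Ct^{-2}$. For $|h|\le\varepsilon$ and $s\le t^{1-3\eta}$ we have $|h|\le\rho\,\Xi(s)/4$. By (v), survival until $t$ then forces $Y\le\rho$ on $[t^\eta,t^{1-3\eta}]$. Since $h$ is independent of $Y$,

$$n(t)\le C\varepsilon\,t^{-(1-4\eta)\theta+o(1)}+Ct^{-2},$$

and $\eta$ is arbitrarily small.

For the lower bound, consider the event $\mathcal A$ on which $\mathcal E_t$ holds, $Y\le-\rho$ on $[0,t^{1-\eta}]$, and $Y>\rho$ at some time before $t/2$. By Eq. (11), and because $\theta>0$,

$$\mathbb P(\mathcal A)\ge t^{-(1-\eta)\theta+o(1)}-t^{-\theta+o(1)}=t^{-(1-\eta)\theta+o(1)} .$$

Suppose in addition that $q^0<0$ and

$$|y(s)-\xi(s)|\le\rho\,\Xi(s)/4\qquad\text{for all }s\le t.\tag{12}$$

Then $\tau>t^{1-\eta}$ by (ii), and $\tau\le t$ by (v). For an isolated defect, Eq. (12) holds whenever $|h|\le t^{-d/4-\eta}$. Therefore

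$$\mathbb P(t^{1-\eta}<\tau\le t)\ge t^{-a-\eta},\tag{13}$$

which completes the proof of Eq. (5).

For Eq. (6), choose $t$ such that $h=-\varepsilon$. We have just seen that survival has probability at most $t^{-(1-4\eta)\theta+o(1)}$. Conversely, if $\mathcal E_t$ holds and $Y\le0$ on $[0,t]$, the drive is negative at all times. By (ii), survival then has probability at least $t^{-\theta+o(1)}$. Letting $\eta\to0$ gives Eq. (6).

Each elimination counted in the proof of Eq. (13) is a finite step in the valley: it dissipates at least a fixed energy $E_0>0$. To show this, fix $\ell$ with $2K(\ell)\le\varphi(1)/8$, and suppose that $\int_{\tau-\ell-1}^\tau\dot q^2\,ds<E_0$. Then $q$ stays within $\sqrt{E_0(\ell+1)}$ of 1 on that interval, where $y=o(1)$ by Eqs. (10) and (12). For small $E_0$, Eq. (2) gives $\dot q\ge\varphi(1)/2$ on $[\tau-1,\tau]$. This is a contradiction if $E_0<\varphi(1)^2/4$.

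Equations (5) and (6) use the network only through the Debye law $K\sim As^{-d/2}$, and they do not depend on what happens after $\tau$. They therefore also hold for nonperiodic networks obeying this law, and without locking. Equation (6) means that the descent carves a pseudogap in the distribution of distances to instability, with exponent $3/8$ for $d=2$ and about $0.32$ for $d=3$. Such pseudogaps are usually derived from the mechanical noise of other rearrangements [18]. Here one appears for a single defect.

To compare the roughness with the harmonic energy, which is extensive, we need $c>0$. This is a many-body problem, because at the relevant times the diffusion volume $t^{d/2}$ contains many defects, coupled by forces of both signs that decay as $|j|^{-d}$. Our second result is that for every $\delta>0$ there is a time $t_0$, independent of $c$ and $T$, such that

$$\boxed{\,n(t)\ge t^{-a-\delta},\qquad \Delta\Phi(t)\ge c\,t^{-a-\delta}\,}\tag{14}$$

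whenever $t\ge t_0$, $c\le t^{-d/8-\delta}$ and $(\ln t)^{-2}\le T\le T_1$.

The proof consists in showing that the other defects act on the tagged one almost as a constant shift of $h$. Precisely, discard a set of noises $w$ of probability at most $t^{-d/4}$. For each remaining $w$, with probability at least $1/2$ over the other defects, there is a number $\bar\zeta$, independent of $(h_0,q_0^0)$, such that

$$|\bar\zeta|\le t^{-\delta/3},\qquad|\zeta_0(s)-\bar\zeta|\le t^{-\delta/3}\hat s^{-d/4}\tag{15}$$

for all $s\le t$ and all values of $(h_0,q_0^0)$.

To establish Eq. (15), let $g_j=C(1+|j|)^{-d}e^{-|j|/(C\sqrt t)}$, so that $\sum_jg_j\preceq1$. For $s\le t$, Eq. (4) gives

$$\int_0^t|G_j|\le g_j,\qquad\int_0^s\frac{|G_j(s-s')|}{(1+s')^{d/8}}\,ds'\le g_j\,\hat s^{-d/8},\qquad\sum_jG_j(s)^2\le C\hat s^{-d/2-2},\tag{16}$$

where the middle integral is estimated by splitting it at $s/2$. Since $|p_j|\le2$, up to time $t$ we have

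$$|\zeta_j|\le R_j\equiv2\sum_{j'\ne j}\omega_{j'}g_{j'-j}.$$

This bound depends only on the positions of the defects.

Let $p_j^{\rm iso}(s;h)$ be the displacement of defect $j$ under the drive $h+\xi_j$ alone, and put $\bar p_j=p_j^{\rm iso}(t;h_j)$. By (i), the true $p_j(s)$ lies between the two values $p_j^{\rm iso}(s;h_j\pm R_j)$. Hence

$$|p_j(s)-\bar p_j|\le B_j\,\hat s^{-d/8},\qquad B_j\equiv\max_{\pm}\,\sup_{s\le t}\ \hat s^{d/8}\,\big|p_j^{\rm iso}(s;h_j\pm R_j)-\bar p_j\big| .$$

For $j\neq0$, neither $\bar p_j$ nor $B_j$ depends on $(h_0,q_0^0)$.

Fix $w\in\mathcal E_t$ and the positions, and average over $(h_j,q_j^0)$ for $|j|\le t$. Property (iv) applies with $\eta=1/8$ and with $t$ replaced by any $t'\ge(\ln t)^{200}$. An eliminated defect no longer moves, and $\int_{h\le-\varepsilon}[z(h+\varepsilon)-z(h-\varepsilon)]\,dh\le2\varepsilon$. The mean oscillation of $p_j^{\rm iso}(\cdot\,;h_j\pm R_j)$ on $[t',\infty)$ is thus at most $Ct'^{-d/8}$. We sum over dyadic $t'$, bound the oscillation by 2 at earlier times, and use Eq. (8) at time $t$. This gives

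$$\mathbb E\,B_j\preceq1+t^{d/8}R_j .$$

For $|j|>t$ the trivial bound $B_j\le Ct^{d/8}$ suffices, since $g_j$ is exponentially small.

Next we average over the positions. With probability $1-O(1/\ln t)$, no other defect lies within the distance $r_0=(c\ln t)^{-1/d}$ of the origin. Moreover $\mathbb E R_j\preceq g_j+c$ and $\sum_{|j|>r_0}g_j^2\preceq c$. The sum $W_1=\sum_{|j|>r_0}\omega_jg_jB_j$ therefore obeys

$$\mathbb E[W_1\mid w]\preceq c+t^{d/8}c^2\preceq c .\tag{17}$$

Now define

$$S(s)=\sum_{j\ne0}\omega_j\bar p_jG_j(s),\qquad\bar\zeta=\int_0^tS,\qquad W_2=\int_0^t\hat s^{d/4}|S(s)|\,ds .$$

Replacing $p_j$ by $\bar p_j$ in Eq. (3) turns $\zeta_0(s)$ into $\int_0^sS$. If no other defect lies within $r_0$, the error is at most $W_1\hat s^{-d/8}$, by Eq. (16). In that case

$$|\bar\zeta|\le W_2,\qquad|\zeta_0(s)-\bar\zeta|\le\big(Ct^{d/8}W_1+W_2\big)\,\hat s^{-d/4}.\tag{18}$$

It remains to bound $W_2$, which is small because of cancellations. Given $w$, the variables $\omega_j\bar p_j$ are independent, with variance at most $4c$ and mean $c\mu_j$, where $\mu_j=\mathbb E[\bar p_j\mid w]$. By Eq. (16), the standard deviation of $S(s)$ is at most $C\sqrt c\,\hat s^{-d/4-1}$. Its mean is $cV(s)-c\mu_0G(s)$, with $V=\sum_j\mu_jG_j$. Thus

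$$\mathbb E[W_2\mid w]\preceq\sqrt c+cW_3,\qquad W_3=\int_0^t\hat s^{d/4}|V(s)|\,ds .\tag{19}$$

The average of $V$ over $w$ vanishes, by translation invariance and because $\sum_jG_j=0$. To bound its variance, change $w$ by a square-summable vector $w'$, and let $\xi'_j$ be the resulting change of $\xi_j$. By (i) and Eq. (8), $\mu_j$ changes by at most $C\sup_{s\le t}|\xi'_j|$. The inequality $\sum_j(b_j\cdot u)^2\le Cu\cdot Hu$ gives $\sum_j(\xi_j')^2\le C|w'|^2$ and $\sum_j(\dot\xi_j')^2\le C|w'|^2/\hat s^2$. Hence

$$\sum_j\sup_{s\le t}(\xi_j')^2\le\sum_j\Big[\xi'_j(0)^2+2\int_0^t|\xi'_j\,\dot\xi'_j|\,ds\Big]\le C|w'|^2\ln t .$$

So $V(s)$ is a Lipschitz function of $w$, with squared Lipschitz constant $\preceq\sum_jG_j(s)^2$. The Gaussian Poincaré inequality [16] gives $\mathbb EV(s)^2\preceq\hat s^{-d/2-2}$, and therefore $\mathbb EW_3^2\preceq1$.

By Chebyshev's inequality, $cW_3\le t^{-\delta/2}$ except with probability $\preceq c^2t^\delta\le t^{-d/4-\delta}$. For the remaining $w\in\mathcal E_t$, Eqs. (17) and (19) show that the bracket in Eq. (18) has conditional mean $\preceq t^{-\delta/2}$. Markov's inequality then proves Eq. (15).

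Finally, take $\eta\le\delta$ small. If Eq. (15) holds and $|h_0+\bar\zeta|\le t^{-d/4-\eta}$, then Eq. (12) holds. Because $\bar\zeta$ is small and independent of $(h_0,q_0^0)$, this window together with $q_0^0<0$ has probability at least $t^{-d/4-\eta}/C$. The discarded noises are negligible compared with $\mathbb P(\mathcal A)$, since $\theta<d/4$. Equation (13) therefore remains true in the interacting system, and each of these eliminations dissipates at least $E_0$ after the time $t^{1-\eta}/2$. We apply this with $\delta/2$ in place of $\delta$, rename $t^{1-\eta}/2$ as $t$, and take $\eta$ small enough. This proves Eq. (14).

The time range of Eq. (14) reaches beyond the harmonic regime. Setting $t=c^{-\gamma}$ with $0<\gamma<8/d$, we obtain, as $c\to0$,

$$\frac{\Delta\Phi(t)}{\Delta\Phi_{\rm harm}(t)}\ \ge\ c^{\,1-\gamma(d/4-\theta)+o(1)} .\tag{20}$$

The ratio diverges as soon as $\gamma>1/(d/4-\theta)$. This covers $16/5<\gamma<4$ for $d=2$, and approximately $1.95<\gamma<2.67$ for $d=3$. As $\gamma\to8/d$, the exponent in Eq. (20) tends to $8\theta/d-1$, which is at most $-1/4$ by Eq. (7).

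In particular, let the concentration be activated, $c=e^{-E/T}$, with $f$ held fixed. Then $\ln t=\gamma E/T$, so the condition on $T$ in Eq. (14) is met at low temperature. At *every* sufficiently low temperature there is thus a stage of the descent at which the energy still to be released exceeds its harmonic value by a factor larger than $e^{E/5T}$. A sample of $N$ cells, however, contains a defect with probability at most $Nc$. It looks smooth below a temperature of order $E/\ln N$, which vanishes as $N\to\infty$.

In conclusion, we have obtained the exact exponent $a=d/4+\theta$ for the elimination of isolated defects along the steepest descent in an elastic network, together with the pseudogap that this process leaves in the inherent structure. Both exponents are independent of the temperature and of the details of the defect potential. With elastic interactions included, the roughness described in [3] persists to arbitrarily low temperatures and overtakes the harmonic relaxation, which supports the conjecture of [6]. This suggests reading $T_c\simeq3500$ K as the temperature at which defects become common in a small sample of silica, and not as the limit of a harmonic regime.

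Two questions remain open. At fixed $c>0$ we have proved only a lower bound, and only up to times of nearly $c^{-8/d}$. We have also not treated dense defects. An energy decaying as $t^{-a}$ corresponds to a root mean square force decaying with the exponent $(1+a)/2$, equal to $27/32$ for $d=2$ and about $0.99$ for $d=3$. The values $0.92$ and $0.85$ measured after quenches from high temperature [5,6] are different and are not explained here. The natural test of Eq. (5) is to count the late rearrangements in large samples prepared well below $T_c$.

---

[1] F. H. Stillinger and T. A. Weber, Phys. Rev. A **25**, 978 (1982).

[2] S. Sastry, P. G. Debenedetti and F. H. Stillinger, Nature **393**, 554 (1998).

[3] P. Jund and R. Jullien, Phys. Rev. Lett. **83**, 2210 (1999).

[4] G. Folena, S. Franz and F. Ricci-Tersenghi, Phys. Rev. X **10**, 031045 (2020).

[5] R. N. Chacko, P. Sollich and S. M. Fielding, Phys. Rev. Lett. **123**, 108001 (2019).

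[6] Y. Nishikawa, M. Ozawa, A. Ikeda, P. Chaudhuri and L. Berthier, Phys. Rev. X **12**, 021001 (2022).

[7] T. Qu, D. Pan and Y. Jin, arXiv:2607.25360.

[8] J. T. Parley, S. M. Fielding and P. Sollich, Phys. Fluids **32**, 127104 (2020).

[9] K. Vollmayr-Lee, R. Mandal and P. Sollich, arXiv:2612.38232.

[10] V. G. Karpov, M. I. Klinger and F. N. Ignat'ev, Sov. Phys. JETP **57**, 439 (1983); U. Buchenau *et al.*, Phys. Rev. B **46**, 2798 (1992).

[11] R. Zwanzig, J. Stat. Phys. **9**, 215 (1973).

[12] S. N. Majumdar, C. Sire, A. J. Bray and S. J. Cornell, Phys. Rev. Lett. **77**, 2867 (1996); B. Derrida, V. Hakim and R. Zeitak, Phys. Rev. Lett. **77**, 2871 (1996).

[13] M. Poplavskyi and G. Schehr, Phys. Rev. Lett. **121**, 150601 (2018). For a rigorous proof, in terms of the real zeros of the Gaussian power series, see W. FitzGerald, R. Tribe and O. Zaboronski, Ann. Probab. **50**, 2409 (2022).

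[14] A. Dembo and S. Mukherjee, Ann. Probab. **43**, 85 (2015). Our $\theta$ is their $b_\alpha$ with $\alpha=d/2-1$.

[15] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[16] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007); V. I. Bogachev, *Gaussian Measures* (American Mathematical Society, 1998).

[17] F. Aurzada and S. Dereich, Ann. Inst. H. Poincaré Probab. Statist. **49**, 236 (2013).

[18] J. Lin and M. Wyart, Phys. Rev. X **6**, 011005 (2016).
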